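\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}

\def\Rbb{\mathbb{R}}
\def\Pc{\mathcal{P}}
\def\Ec{\mathcal{E}}
\def\E{\mathrm{E}}
\def\tr{\operatorname{tr}}
\def\vol{\operatorname{vol}}

\title{Affine Invariant Proper Scores for Finite Ensembles\\ and their Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forecasts and statistical models are often available only through samples. The energy score can be evaluated from samples, but it depends on the units and coordinates of a multivariate outcome. The H\"older scores are affine invariant, but they need the density. We show that strict propriety, affine invariance and unbiased evaluation from a finite sample can hold together, and we determine exactly when. In dimension $d\ge2$, a nontrivial proper score that uses $m$ draws from the forecast, and whose divergence is multiplied by $|\det A|^{-\gamma}$ under $x\mapsto Ax+b$, exists if and only if $0\le\gamma<m-d$. Throughout this range we construct strictly proper scores, called determinant scores. Their entropy is the expected logarithm, or an expected negative power, of the determinant of the sample covariance matrix. At the minimal size $m=d+1$ there are no other solutions. At every size, a locally bounded kernel is impossible, and the only possible further smooth symmetries are projective maps. One determinant score has all of these symmetries. As applications, we obtain equivariant estimation without likelihoods and a sample-based analogue of the H\"older score that resists heavy contamination.
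\end{abstract}
keywords: ensemble score; fair score; divergence; determinant score; affine invariance.

\section{Introduction}

Proper scores are used to rank probabilistic forecasts and to fit statistical models \cite{GR,WZ}. When the outcome is a vector, such as temperature, pressure and wind, the result should not depend on the units or on the linear coordinates in which the vector is recorded. Kanamori and Fujisawa \cite{KF} expressed this requirement as affine invariance of the divergence. Among composite scores built from two integrals involving the forecast density, they proved that it singles out the Kullback--Leibler score and the H\"older scores. They set the goal of finding all affine invariant scores and their statistical properties, and they asked what happens for other transformations. Subsequent work on these scores \cite{Hino,Kob} also relies on densities.

In many applications there is no density to evaluate. An ensemble weather forecast, a simulator and an implicit generative model supply only draws from the predictive distribution. A function of the outcome and finitely many draws whose expectation is a proper score is called a fair score \cite{Ferro}. Such scores serve both for verification and for training \cite{LLH}. The standard strictly proper examples are kernel scores, notably the energy score. They and the Fourier scores \cite{KTG} require a choice of metric on the outcome space, so a change of units in one coordinate can reverse a ranking. The Dawid--Sebastiani score \cite{DS} is affine invariant, but it sees only the mean and covariance. Its finite-ensemble correction \cite{LB} is derived under normality. The scale invariant scores of \cite{BW} apply nonlinear functions to expectations under the forecast.

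In this paper we solve the existence problem for affine invariant fair scores. Let the outcome lie in $\Rbb^d$ with $d\ge2$, and let the score use $m$ draws. We assume only that it is a locally integrable function of the outcome and the draws. We prove that a nontrivial proper score whose divergence scales as $|\det A|^{-\gamma}$ exists if and only if
\[
 0\le\gamma<m-d .
\]
For each such pair $(m,\gamma)$ we give an explicit strictly proper score. The construction rests on the following fact: for every finite $m\ge d+1$, the expected log-determinant of the covariance matrix of $m$ draws is a \emph{strictly} concave function of the distribution. In the limit $m\to\infty$, only the population covariance remains. The resulting scores have the same order of computational cost as the Dawid--Sebastiani score, and they have no bandwidth. We also prove that they are the only solutions for $m=d+1$, give a normal form for every $m$, and identify the possible non-affine symmetries. This answers the questions of \cite{KF} on existence and on other transformations for sample-based scores, and it gives their complete list at the minimal size.

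Several ingredients have precedents. Simplex volumes were used for affine equivariant inference by Oja \cite{Oja}. Pronzato, Wynn and Zhigljavsky derived concave functionals and Bregman divergences from squared simplex volumes \cite{PWZ17,PWZ19}; these depend only on first and second moments. They also studied extremal measures for other powers, including negative ones \cite{PWZ16}. Log-concavity for certain positive powers of determinants is proved in \cite{ALOV}. The device of fixing all but two arguments of a kernel belongs to the multivariate potential theory of Bilyk et al.\ \cite{B1,B2}. Two-point energies on projective space are treated in \cite{CHS}, and our use of Gaussian mixtures follows Schoenberg \cite{Sch}. For discrete outcomes, the link between sample-based losses and polynomials appears in \cite{KFW}. To our knowledge, the strict propriety of the scores below and their characterization are new.

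Section~\ref{sec:ens} defines ensemble scores and relates invariance to equivariant estimation. Section~\ref{sec:det} introduces the determinant scores. Section~\ref{sec:char} contains the characterization, and Section~\ref{sec:app} treats consistency and robustness. Section~\ref{sec:conc} lists what remains open. The proofs are in the appendices.

\section{Ensemble Scores and Associated Divergences}\label{sec:ens}

We begin with notation. For a function $F$ of $j$ points of $\Rbb^d$ and finite signed measures $\mu_1,\dots,\mu_j$, write
\[
 F[\mu_1,\dots,\mu_j]=\int F\,d(\mu_1\otimes\dots\otimes\mu_j).
\]
An exponent denotes repetition, as in $F[P,Q^{j-1}]$. Let $\Pc$ be the set of distributions on $\Rbb^d$ with a bounded density and compact support. For an invertible affine map $g(x)=Ax+b$, put $|g|=|\det A|$, and let $gP$ be the image of $P$. Matrices carry the Frobenius norm. Scores are losses, and their first argument is the true distribution.

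\subsection{Definitions}

\begin{definition}[ensemble score]
Let $m\ge1$, and let $k(y;x_1,\dots,x_m)$ be locally integrable on $(\Rbb^d)^{m+1}$. The ensemble score of size $m$ with kernel $k$ is
\[
 S(P,Q)=k[P,Q^m],\qquad P,Q\in\Pc .
\]
Its entropy is $H(P)=S(P,P)$, and its divergence is $D(P,Q)=S(P,Q)-H(P)$. The score is proper if $D\ge0$, strictly proper if moreover $D(P,Q)=0$ only for $P=Q$, and trivial if $D\equiv0$.
\end{definition}

Thus $k(Y;X_1,\dots,X_m)$ is an unbiased estimate of $S(P,Q)$ when $Y\sim P$ and $X_i\sim Q$ are independent. Adding a function $\ell(y)$ to $k$ leaves $D$ unchanged, and we call the resulting score \emph{equivalent} to $S$.

\begin{definition}[affine invariance]
A proper ensemble score is affine invariant if for every $g$ there is $\chi(g)>0$ such that $D(gP,gQ)=\chi(g)D(P,Q)$ for all $P,Q\in\Pc$.
\end{definition}

This is the notion used in \cite{KF}. For a nontrivial score, Lemma~\ref{lem:normal} shows that $\chi(g)=|g|^{-\gamma}$ for a real number $\gamma$, which we call the \emph{exponent}. The H\"older divergence with parameter $\gamma$ obeys the same scaling law.

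\begin{example}[energy score]
For $0<\beta<2$, the kernel $\frac12\{|y-x_1|^\beta+|y-x_2|^\beta-|x_1-x_2|^\beta\}$ defines a strictly proper score of size two \cite{GR}. For $d=1$ it is affine invariant with exponent $-\beta$. For $d\ge2$ it is not affine invariant.
\end{example}

\subsection{Optimum score estimator}

The optimum score estimator minimizes $S(P,Q)$ over $Q$ in a model, with $P$ replaced by the empirical distribution of the data. Affine invariance makes this minimization commute with affine maps. Conversely, equivariance for all two-element models already forces affine invariance.

\begin{proposition}\label{prop:equiv}
A strictly proper ensemble score is affine invariant if and only if, for all $g$ and all $P,Q,Q'\in\Pc$,
\[
 S(P,Q)\le S(P,Q')\iff S(gP,gQ)\le S(gP,gQ').
\]
\end{proposition}

The proof is given in Appendix~\ref{app:equiv}.

\section{Determinant scores}\label{sec:det}

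\subsection{Definition of the determinant score}

For $x\in\Rbb^d$, let $\hat x=(1,x^\top)^\top\in\Rbb^{d+1}$. Given $m\ge d+1$ points with mean $\bar x$, put
\[
 G=\sum_{i=1}^m\hat x_i\hat x_i^\top,\qquad W=\sum_{i=1}^m(x_i-\bar x)(x_i-\bar x)^\top,
\]
and
\[
 \Delta(x_1,\dots,x_m)=(\det G)^{1/2}=(m\det W)^{1/2}.
\]
For $m=d+1$, $\Delta$ is $d!$ times the volume of the simplex with vertices $x_i$. In general,
\begin{equation}\label{eq:Delta}
 \Delta(gx_1,\dots,gx_m)=|g|\,\Delta(x_1,\dots,x_m).
\end{equation}
Let $\lambda_0(t)=\log t$, and let $\lambda_\gamma(t)=-t^{-\gamma}/\gamma$ for $\gamma>0$.

\begin{definition}[determinant score]
Let $0\le\gamma<m-d$ and $h=\lambda_\gamma(\Delta)$. The determinant score $S_{m,\gamma}$ has the kernel
\[
 k_{m,\gamma}(y;x_1,\dots,x_m)=\sum_{i=1}^m h(x_1,\dots,x_{i-1},y,x_{i+1},\dots,x_m)-(m-1)h(x_1,\dots,x_m).
\]
Its divergence is denoted by $D_{m,\gamma}$.
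\end{definition}

The entropy is $h[P^m]$, and the score is
\begin{equation}\label{eq:Sh}
 S(P,Q)=m\,h[P,Q^{m-1}]-(m-1)\,h[Q^m].
\end{equation}
These formulas make sense well beyond $\Pc$. Call a distribution $R$ \emph{admissible} if $h$ is $R^{\otimes m}$-integrable and, in the case $\gamma=0$, also $\int\log(1+|x|)\,dR<\infty$. No density is required. For a signed measure $\mu$ and $z=(z_1,\dots,z_{m-2})$, define
\[
 \Ec_z(\mu)=-\iint h(x,y,z)\,d\mu(x)\,d\mu(y).
\]

\begin{theorem}\label{thm:det}
Let $d\ge1$ and $0\le\gamma<m-d$.
\begin{enumerate}
\item Every distribution with a density bounded by a multiple of $(1+|x|^2)^{-(d+1)/2}$ is admissible.
\item Suppose that $(P+Q)/2$ is admissible. Then
\begin{equation}\label{eq:decomp}
 D_{m,\gamma}(P,Q)=\sum_{j=0}^{m-2}(j+1)\int\Ec_z(P-Q)\,d\bigl(P^{\otimes(m-2-j)}\otimes Q^{\otimes j}\bigr)(z),
\end{equation}
and the integrands are nonnegative almost everywhere. The divergence vanishes if and only if $P=Q$.
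\item For such $P,Q$ and every $g$, we have $D_{m,\gamma}(gP,gQ)=|g|^{-\gamma}D_{m,\gamma}(P,Q)$.
\end{enumerate}
In particular, $S_{m,\gamma}$ is a strictly proper, affine invariant ensemble score of size $m$ and exponent $\gamma$.
\end{theorem}

The proof is given in Appendix~\ref{app:det}. The class in part 1 is convex, and it contains all nondegenerate normal distributions and all $t$ distributions with at least one degree of freedom. Formula \eqref{eq:decomp} expresses the divergence as an average of two-point kernel divergences. The remaining $m-2$ points supply the geometry that a kernel score has to fix in advance.

\subsection{Determinant scores and classical scores}

For points $a,b\in\Rbb^d$, let
\[
 \pi(a,b)=\hat a^\top G^{-1}\hat b=m^{-1}+(a-\bar x)^\top W^{-1}(b-\bar x).
\]
Replacing $x_i$ by $y$ is a rank-two update of $G$, which multiplies $\det G$ by
\[
 r_i(y)=\{1-\pi(x_i,x_i)\}\{1+\pi(y,y)\}+\pi(x_i,y)^2 .
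\]
Hence every $k_{m,\gamma}$ can be computed in $O(md^2)$ operations. In particular,
\begin{equation}\label{eq:k0}
 k_{m,0}=\log\Delta+\frac12\sum_{i=1}^m\log r_i(y).
\end{equation}

\begin{example}[simplex score]
For $m=d+1$, let $b_1(y),\dots,b_{d+1}(y)$ be the barycentric coordinates of the outcome in the simplex spanned by the ensemble. Then $r_i=b_i^2$. Up to an additive constant,
\[
 k_{d+1,0}=\log(\text{volume of the simplex})+\sum_{i=1}^{d+1}\log|b_i(y)| .
\]
For $d=1$ this is the kernel score of the logarithmic energy.
\end{example}

\begin{example}[large ensembles]
Let the $x_i$ be independent draws from a distribution with mean $\theta$ and nonsingular covariance $\Sigma$. We have $\sum_i\pi(x_i,x_i)=d+1$ and $\sum_i\pi(x_i,y)^2=\pi(y,y)$, and $\max_i\pi(x_i,x_i)\to0$ almost surely. Expanding the logarithms in \eqref{eq:k0} gives, almost surely,
\[
 k_{m,0}-\frac{d+1}{2}\log m\ \longrightarrow\ \frac12\bigl\{\log\det\Sigma+(y-\theta)^\top\Sigma^{-1}(y-\theta)-d\bigr\}.
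\]
This is the Dawid--Sebastiani score. Strict propriety holds at every finite $m$ and is lost in the limit.
\end{example}

\section{Characterization by affine invariance}\label{sec:char}

We now turn to the converse. Let $\Pi=(\pi(x_i,x_j))_{i,j\le m}$ be the hat matrix of the ensemble. It is the orthogonal projector onto the row space of $(\hat x_1,\dots,\hat x_m)$. Therefore two ensembles with $\Delta>0$ have the same hat matrix if and only if an affine map carries one to the other.

\begin{theorem}\label{thm:char}
Let $d\ge2$. Let $S$ be a nontrivial, proper, affine invariant ensemble score of size $m$, with kernel $k$ and exponent $\gamma$.
\begin{enumerate}
\item We have $m\ge d+1$ and $0\le\gamma<m-d$.
\item There is a measurable function $f$ such that $S$ is equivalent to the score \eqref{eq:Sh} with
\[
 h=f(\Pi)\,\Delta^{-\gamma}\quad(\gamma>0),\qquad h=c\log\Delta+f(\Pi)\quad(\gamma=0),
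\]
where $c>0$.
\item If $m=d+1$, then $S$ is equivalent to a positive multiple of $S_{d+1,\gamma}$.
\item The kernel $k$ is not locally bounded. In particular, it is not continuous.
\end{enumerate}
\end{theorem}

The proof is given in Appendix~\ref{app:char}. Theorems~\ref{thm:det} and \ref{thm:char} together establish the criterion $0\le\gamma<m-d$ announced in the introduction. Whenever a nontrivial solution exists, a strictly proper one exists with the same size and exponent.

The theorem also explains why the usual constructions fail. Kernel scores have size two, which is too small for every $d\ge2$. The negative exponents of the univariate energy scores cannot be reached in higher dimensions with any ensemble size. Finally, the singularity of the determinant kernel at degenerate ensembles cannot be removed by smoothing without losing invariance or propriety.

The next theorem treats transformations other than affine ones.

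\begin{theorem}\label{thm:proj}
Let $S$ be as in Theorem~\ref{thm:char}. Let $\varphi$ be a $C^2$ diffeomorphism from a connected open set $\Omega\subset\Rbb^d$ onto an open subset of $\Rbb^d$. Suppose that for some $\kappa>0$,
\begin{equation}\label{eq:phi}
 D(\varphi P,\varphi Q)=\kappa D(P,Q)\quad\text{for all $P,Q\in\Pc$ with support in $\Omega$}.
\end{equation}
Then $\varphi$ is projective, that is, $\varphi(x)=(Ax+b)/(a^\top x+a_0)$. If $\gamma>0$, then $\varphi$ is affine. Conversely, $D_{d+1,0}$ satisfies \eqref{eq:phi} with $\kappa=1$ for every projective $\varphi$.
\end{theorem}

The proof is given in Appendix~\ref{app:proj}. The simplex score therefore has the largest symmetry that an affine invariant ensemble score can have. At size $d+1$, it is the only one with a non-affine symmetry, up to equivalence and a positive factor.

\section{Applications of determinant scores}\label{sec:app}

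\subsection{Estimation and regression without likelihoods}

Suppose that a model $Q_\theta$ can be simulated. Averaging $k_{m,\gamma}$ over the observations and over simulated ensembles estimates $S_{m,\gamma}(P,Q_\theta)$ without bias. For the distributions in part 1 of Theorem~\ref{thm:det}, the estimate has finite variance if $2\gamma<m-d$. If the observations and the simulations are transformed by the same affine map, the criterion changes by a positive factor or an additive constant. Its minimizer in $\theta$ is thus unchanged.

The score is linear in $P$, so the same procedure applies to regression, with one ensemble simulated from the conditional model at each observed covariate. For $\gamma=0$, the affine map may even depend on the covariate.

A uniform law of large numbers for the criterion gives convergence of the estimate in divergence, when the model contains $P$. The following result converts this into convergence of distributions.

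\begin{theorem}\label{thm:cons}
Let $m\ge d+3$ and $0\le\gamma<m-d$, and suppose that each $(P+Q_n)/2$ is admissible. If $D_{m,\gamma}(P,Q_n)\to0$, then $Q_n\to P$ weakly.
\end{theorem}

\subsection{Robust estimation using determinant scores}

For $0<\gamma<m-d$, put
\[
 V(P,Q)=\Delta^{-\gamma}[P,Q^{m-1}] .
\]
This expectation takes over the role of $\int pq^\gamma$ in the H\"older score.

\begin{theorem}\label{thm:rob}
Let $0<\gamma<m-d$.
\begin{enumerate}
\item If $(P+Q)/2$ is admissible, then
\[
 V(P,Q)^m\le V(P,P)\,V(Q,Q)^{m-1},
\]
with equality if and only if $P=Q$.
\item Suppose in addition that $m\ge d+3$ and $\gamma<m-d-1$. Let $\mathcal M$ be a set of distributions with densities bounded by $C(1+|x|^2)^{-(d+1)/2}$ for one constant $C$. Let $P\in\mathcal M$, $0\le\varepsilon<1$ and $P_n=(1-\varepsilon)P+\varepsilon O_n$, where the distributions $O_n$ satisfy $O_n(K)\to0$ for every compact $K$. If $Q_n\in\mathcal M$ maximizes
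\[
 V(P_n,Q)\big/V(Q,Q)^{(m-1)/m}
\]
over $\mathcal M$ up to an error $o(1)$, then $Q_n\to P$ weakly.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:cons} and \ref{thm:rob} are proved in Appendix~\ref{app:appl}. Let $\phi$ satisfy $\phi(1)=-1$ and $\phi(t)\ge-t^m$. By part 1 and \eqref{eq:Delta},
\[
 \phi\!\left(\frac{V(P,Q)}{V(Q,Q)}\right)V(Q,Q)
\]
is an affine invariant composite score on probability distributions, in the sense of \cite{KF}. The choice $\phi(t)=-t^m$ gives the criterion in part 2. The bias caused by remote outliers then disappears for any proportion $\varepsilon<1$. This is the property for which the $\gamma$-score of Fujisawa and Eguchi \cite{FE} is known, obtained here without evaluating a density.

\section{Conclusion}\label{sec:conc}

Affine invariant, strictly proper scores can be evaluated without bias from $d+1$ draws and, for $d\ge2$, from no fewer. We determined all possible exponents at every ensemble size, all scores of minimal size, and the largest possible symmetry.

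For $m>d+1$, Theorem~\ref{thm:char} gives a normal form, but it does not say which functions $f$ produce proper scores. Nonconstant ones occur, since one may average a determinant score over subensembles. Nor do we classify composite scores that depend on the forecast in an arbitrary way. On the practical side, the determinant scores exclude distributions that charge a hyperplane, and the best choice of $m$ and $\gamma$ for a given problem remains to be studied.

\appendix

\section{Determinant divergence}\label{app:det}

Throughout this appendix, $R$ is a probability measure and $\mu$ is a signed measure such that
\begin{equation}\label{eq:mu}
 |\mu|\le CR\ \text{ for some constant $C$},\qquad \mu(\Rbb^d)=0\ \text{ if }\gamma=0 .
\end{equation}

\begin{lemma}\label{lem:kernel}
Let $w>0$, $a\ge0$ and $\xi$ be measurable and defined $R$-almost everywhere, with $\xi$ taking values in a Euclidean space. Put
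\begin{equation}\label{eq:form}
 K(x,y)=w(x)w(y)\rho(x,y)^{1/2},\qquad \rho(x,y)=a(x)+a(y)+|\xi(x)-\xi(y)|^2 .
\end{equation}
Suppose that $\lambda_\gamma(K)\in L^1(R\otimes R)$, and that $w^{-\gamma}e^{-ta}\in L^1(R)$ for all $t>0$. Let $\nu_t$ be the image of $w^{-\gamma}e^{-ta}\mu$ under $\xi$, and put $N_t=\iint e^{-t|u-v|^2}d\nu_t(u)\,d\nu_t(v)$. Then
\begin{equation}\label{eq:lower}
 -\lambda_\gamma(K)[\mu,\mu]\ \ge\ \frac{1}{2\Gamma(1+\gamma/2)}\int_0^\infty N_t\,t^{\gamma/2-1}dt\ \ge\ 0 .
\end{equation}
If the left side vanishes, then $\nu_t=0$ for almost every $t$.
\end{lemma}

\begin{proof}
The number $N_t$ is the integral of the squared modulus of the Fourier transform of $\nu_t$ against a normal density. Hence $N_t\ge0$, with equality only for $\nu_t=0$. It remains to prove the first inequality.

For $\gamma>0$, we have
\[
 \frac{\rho^{-\gamma/2}}{\gamma}=\frac{1}{2\Gamma(1+\gamma/2)}\int_0^\infty e^{-t\rho}\,t^{\gamma/2-1}dt ,
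\]
and Fubini's theorem gives equality.

Let $\gamma=0$, and assume first that $\log w$ is bounded $|\mu|$-almost everywhere. Since $\mu$ has mass zero, the terms $\log w(x)$ and $\log w(y)$ integrate to zero. In the formula
\[
 -\tfrac12\log\rho=\tfrac12\int_0^\infty(e^{-t\rho}-e^{-t})\,\frac{dt}{t},
\]
the integrand has constant sign in $t$, and $\log\rho$ is integrable. Fubini's theorem therefore applies. The term $e^{-t}$ integrates to zero against $\mu\otimes\mu$, so equality holds again.

For general $\mu\ne0$, restrict its positive and negative parts to $\{|\log w|\le n\}$ and rescale them to their original masses. Apply the equality to their difference and let $n\to\infty$. The left side and each $N_t$ converge by dominated convergence. Fatou's lemma gives \eqref{eq:lower}.
\end{proof}

\begin{lemma}\label{lem:pos}
Let $R$ be admissible and let $\mu$ satisfy \eqref{eq:mu}. Then $\Ec_z(\mu)\ge0$ for $R^{\otimes(m-2)}$-almost every $z$. If $\Ec_z(\mu)=0$ almost everywhere, then $\mu=0$.
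\end{lemma}

\begin{proof}
Admissibility implies $\Delta>0$ almost surely, so $R$ gives mass zero to every hyperplane. Hence any $j\le d+1$ independent draws from $R$ are almost surely affinely independent. For almost every $z$, the function $h(\cdot,\cdot,z)$ is $R\otimes R$-integrable. We put $\Delta(\cdot,\cdot,z)$ in the form \eqref{eq:form}, distinguishing three cases.

\medskip\noindent\emph{Case $m\ge d+3$.}
The matrix $M=\sum_i\hat z_i\hat z_i^\top$ is invertible for almost every $z$. With $u=M^{-1/2}\hat x$ and $v=M^{-1/2}\hat y$,
\[
 \Delta(x,y,z)^2=\det M\,\bigl\{(1+|u|^2)(1+|v|^2)-(u^\top v)^2\bigr\}.
\]
Define
\begin{equation}\label{eq:xi}
 \xi(x)=\frac{uu^\top}{1+|u|^2},\qquad a=1-|\xi|^2,\qquad w(x)=\Bigl(\frac{\det M}{2}\Bigr)^{1/4}(1+|u|^2)^{1/2}.
\end{equation}
Then $\rho(x,y)=2\{1-\tr(\xi(x)\xi(y))\}$, and $K=\Delta(\cdot,\cdot,z)$. The weight $w^{-\gamma}e^{-ta}$ is positive and bounded. The map $\xi$ is injective, because it determines $\pm\hat x$ and the first coordinate of $\hat x$ is one. Thus $\nu_t=0$ implies $\mu=0$, and Lemma~\ref{lem:kernel} gives both claims.

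\medskip\noindent\emph{Case $m=d+2$.}
Choose an invertible matrix $B$ that sends $\hat z_1,\dots,\hat z_d$ to the first $d$ coordinate vectors. Write $B\hat x=(u,s)$ and $B\hat y=(v,s')$ with $u,v\in\Rbb^d$. By the Cauchy--Binet formula,
\[
 (\det B)^2\Delta(x,y,z)^2=s^2+s'^2+|s'u-sv|^2
 =s^2s'^2\Bigl\{\frac1{s^2}+\frac1{s'^2}+\Bigl|\frac us-\frac v{s'}\Bigr|^2\Bigr\}.
\]
The set $\{s=0\}$ is a hyperplane and is $R$-null. Off this set, \eqref{eq:form} holds with $w=|s|\,|\det B|^{-1/2}$, $a=s^{-2}$ and $\xi=u/s$. Again $w^{-\gamma}e^{-ta}$ is positive and bounded, and $\xi$ is injective. Lemma~\ref{lem:kernel} applies as before.

\medskip\noindent\emph{Case $m=d+1$.}
Here $\xi$ will not be injective, and we use an induction. For $j\le d+1$, let $\Delta_j$ be the volume of the parallelepiped spanned by $\hat x_1,\dots,\hat x_j$, with $\Delta_0=1$. Thus $\Delta_{d+1}=\Delta$. We have
\[
 \Delta_{j+1}(x,x_1,\dots,x_j)/|\hat x|\ \le\ \Delta_j(x_1,\dots,x_j)\ \le\ \prod_{i=1}^j|\hat x_i| .
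\]
By admissibility and downward induction, every $\lambda_\gamma(\Delta_j)$ is $R^{\otimes j}$-integrable.

Let $2\le j\le d+1$ and $z=(z_1,\dots,z_{j-2})$. Let $u$ and $v$ be the projections of $\hat x$ and $\hat y$ orthogonal to $\hat z_1,\dots,\hat z_{j-2}$. They are nonzero almost surely. With $\xi(x)=uu^\top/|u|^2$,
\begin{equation}\label{eq:Dj}
 \Delta_{j-1}(x,z)=\Delta_{j-2}(z)|u|,\qquad
 \Delta_j(x,y,z)=\Delta_{j-2}(z)\,|u|\,|v|\,\frac{|\xi(x)-\xi(y)|}{\sqrt2}.
\end{equation}
This is of the form \eqref{eq:form} with $a=0$ and $w$ proportional to $|u|$. Since $\rho\le2$, the integrability of $\lambda_\gamma(\Delta_j(\cdot,\cdot,z))$ implies that of $w^{-\gamma}$. Lemma~\ref{lem:kernel} yields
\[
 \Ec^{j}_z:=-\iint\lambda_\gamma(\Delta_j(x,y,z))\,d\mu(x)\,d\mu(y)\ge0
\]
for almost every $z$. The case $j=d+1$ is the first claim.

We next show, for $j\ge3$, that $\Ec^j=0$ almost everywhere implies $\Ec^{j-1}=0$ almost everywhere. By Lemma~\ref{lem:kernel}, the hypothesis says that for almost every $z$ the image of $|u|^{-\gamma}\mu$ under $\xi$ is zero. Define the symmetric functions
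\[
 F_i(x_1,\dots,x_{i-1})=\int\lambda_\gamma(\Delta_i(x,x_1,\dots,x_{i-1}))\,d\mu(x).
\]
If $\gamma>0$, the total mass $\int|u|^{-\gamma}d\mu$ vanishes, so $F_{j-1}=0$ almost everywhere by \eqref{eq:Dj}. If $\gamma=0$, then \eqref{eq:Dj} gives
\[
 \log\Delta_j(x,y,z)=\log\Delta_{j-1}(x,z)+\log\frac{|v|}{\sqrt2}+\log|\xi(x)-\xi(y)| .
\]
For almost every $(y,z)$, all terms are $|\mu|$-integrable in $x$. The second integrates to zero because $\mu$ has mass zero. The third integrates to zero because the image of $\mu$ under $\xi$ is zero. Hence $F_j(y,z)=F_{j-1}(z)$ almost everywhere. By symmetry, $F_j$ is almost everywhere independent of each of its arguments. So $F_j$ and $F_{j-1}$ are almost everywhere constant. In both cases, integrating one argument of $F_{j-1}$ against $\mu$ gives zero, which means that $\Ec^{j-1}=0$ almost everywhere.

Starting from $j=d+1$, we reach $j=2$. There $z$ is empty, $u=\hat x$, and $\xi$ is injective. Lemma~\ref{lem:kernel} gives $\mu=0$.
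\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
For part 1, it suffices to consider independent $X_i$ with the standard multivariate Cauchy distribution. The vectors $u_i=\hat X_i/|\hat X_i|$ are uniform on a hemisphere of $\Rbb^{d+1}$. In the order of positive semidefinite matrices, $G\ge\sum_iu_iu_i^\top$. Choose independent signs and radii $r_i$ so that $Z_i=\pm r_iu_i$ are standard normal. The event $\{\max_i r_i\le1\}$ has positive probability and is independent of the $X_i$. On this event, $G\ge\sum_iZ_iZ_i^\top$. The determinant of the last matrix is distributed as a product of independent $\chi^2$ variables with $m,m-1,\dots,m-d$ degrees of freedom \cite[Chap.~3]{Mui}. Therefore $\E\Delta^{-\gamma}<\infty$ for $0<\gamma<m-d$. This also controls the negative part of $\log\Delta$. Its positive part is controlled by $\Delta^2\le(\sum_i|\hat X_i|^2)^{d+1}$ and the finite logarithmic moment of the Cauchy distribution. In particular, $k_{m,\gamma}$ is locally integrable.

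For part 2, we use the polynomial identity
\[
 p^m-mpq^{m-1}+(m-1)q^m=(p-q)^2\sum_{j=0}^{m-2}(j+1)p^{m-2-j}q^j .
\]
Since $h[\cdots]$ is symmetric and multilinear, it gives, for every $c>0$,
\begin{multline}\label{eq:ident}
 -h[P^m]+mc^{m-1}h[P,Q^{m-1}]-(m-1)c^mh[Q^m]\\
 =\sum_{j=0}^{m-2}(j+1)c^j\int\Ec_z(P-cQ)\,d\bigl(P^{\otimes(m-2-j)}\otimes Q^{\otimes j}\bigr)(z).
\end{multline}
All integrals converge absolutely, because $P,Q\le2R$ for $R=(P+Q)/2$. Taking $c=1$ gives \eqref{eq:decomp}, and the integrands are nonnegative by Lemma~\ref{lem:pos}. The measure $R^{\otimes(m-2)}$ is a mixture of coordinate permutations of the product measures in \eqref{eq:ident}, and $\Ec_z$ is symmetric in $z$. If the sum vanishes, then $\Ec_z(P-Q)=0$ for $R^{\otimes(m-2)}$-almost every $z$. Lemma~\ref{lem:pos} gives $P=Q$.

Part 3 follows from \eqref{eq:Delta}.
\end{proof}

\section{Affine invariant divergences}

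\subsection{Equivariance and invariance}\label{app:equiv}

\begin{proof}[Proof of Proposition~\ref{prop:equiv}]
Invariance implies the stated equivalence, because $S(P,Q)-S(P,Q')=D(P,Q)-D(P,Q')$.

Conversely, fix $g$. For $Q\ne Q'$, put
\[
 L_{QQ'}(P)=S(P,Q)-S(P,Q'),\qquad L'_{QQ'}(P)=S(gP,gQ)-S(gP,gQ').
\]
These affine functions of $P$ have the same sign everywhere. They are negative at $Q$ and positive at $Q'$. If $L_{QQ'}$ has opposite signs at $P_1$ and $P_2$, both functions vanish at the same mixture of $P_1$ and $P_2$, so the ratio $L'_{QQ'}/L_{QQ'}$ is the same at $P_1$ and $P_2$. Hence $L'_{QQ'}=c_{QQ'}L_{QQ'}$ for a constant $c_{QQ'}>0$.

For distinct $Q_1,Q_2,Q_3$, the functions $S(\cdot,Q_i)$ are not collinear. Otherwise one of them, say $S(\cdot,Q_2)$, would be a convex combination of the other two, and evaluation at $Q_2$ would contradict strict propriety. Thus $L_{Q_1Q_2}$ and $L_{Q_2Q_3}$ are linearly independent. Their sum is $L_{Q_1Q_3}$, and the same relation holds for $L'$. It follows that the three constants coincide. So $c_{QQ'}$ is a single number $\chi(g)$, and $D(gP,gQ)=L'_{QP}(P)=\chi(g)D(P,Q)$.
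\end{proof}

\subsection{The entropy}

We use the following continuity property. If densities are uniformly bounded, have a common compact support and converge in $L^1$, then their integrals against locally integrable kernels converge. This follows from dominated convergence along subsequences. We also use the polarization formula: for symmetric $h$ and $H(P)=h[P^m]$,
\begin{equation}\label{eq:polar}
 h[P_1,\dots,P_m]=\frac1{m!}\sum_{\emptyset\ne I\subset\{1,\dots,m\}}(-1)^{m-|I|}|I|^m\,H\Bigl(\frac1{|I|}\sum_{i\in I}P_i\Bigr).
\end{equation}
It shows that $H$ determines $h$ almost everywhere. Let $U_\varepsilon$ be the uniform distribution on the ball of radius $\varepsilon$ about the origin, let $U=U_1$, and let $\tau_z$ be translation by $z$.

\begin{lemma}\label{lem:entropy}
Every proper ensemble score of size $m$ has the form \eqref{eq:Sh} with a symmetric, locally integrable function $h$ of $m$ points.
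\end{lemma}

\begin{proof}
Fix $P,Q\in\Pc$ and put $Q_t=Q+t(P-Q)$. The polynomial $\sigma(s,t)=S(Q_s,Q_t)$ is affine in $s$ and has degree at most $m$ in $t$. By propriety, its partial derivative in $t$ vanishes at $(s,s)$ for $0<s<1$, and hence for all $s$. With $\eta(t)=\sigma(t,t)=H(Q_t)$, we obtain
\[
 \sigma(s,t)=\eta(t)+(s-t)\eta'(t).
\]
The coefficient of $t^{m+1}$ is zero on the left and $-m\,k[(P-Q)^{m+1}]$ on the right. Taking $Q=U$ gives
\[
 H(P)=k[P^{m+1}]-k[(P-U)^{m+1}].
\]
After expansion, every remaining term has at least one argument integrated against $U$. Therefore $H(P)=h[P^m]$ for a locally integrable $h$, which we symmetrize. Finally, for general $Q$, the identity $S(P,Q)=\sigma(1,0)=\eta(0)+\eta'(0)$ is \eqref{eq:Sh}.
\end{proof}

\begin{lemma}\label{lem:normal}
Let $S$ be a nontrivial, proper, affine invariant ensemble score. Then $\chi(g)=|g|^{-\gamma}$ for some $\gamma\in\Rbb$. After passing to an equivalent score,
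\begin{equation}\label{eq:normal}
 H(gP)=|g|^{-\gamma}H(P)+c\log|g|,\qquad h\circ g=|g|^{-\gamma}h+c\log|g|\quad\text{a.e.},
\end{equation}
where $c=0$ unless $\gamma=0$, and $g$ acts on all arguments of $h$. If the original kernel is locally bounded, then this $H$ is bounded on the members of $\Pc$ supported in the unit ball.
\end{lemma}

\begin{proof}
Choose $P,Q$ with $D(P,Q)>0$. Then $\chi(g)=D(gP,gQ)/D(P,Q)$ is continuous, and $\chi$ is multiplicative. It equals one on the commutator subgroup, which consists of the maps with $\det A=1$. Hence $\chi(g)=|g|^{-\gamma}$.

By invariance,
\begin{equation}\label{eq:cocycle}
 H(gP)-\chi(g)H(P)=S(gP,gU)-\chi(g)S(P,U)=\int c_g\,dP ,
\end{equation}
where $c_g(y)=k[\delta_{gy},(gU)^m]-\chi(g)k[\delta_y,U^m]$ is locally integrable. Define
\begin{equation}\label{eq:tilde}
 \widetilde H(P)=\int H(\tau_zP)\,dU(z)-\int H(\tau_zU)\,dP(z).
\end{equation}
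By \eqref{eq:cocycle}, $\widetilde H(P)=H(P)+\int\ell\,dP$ with the locally integrable function
\[
 \ell(y)=\int c_{\tau_z}(y)\,dU(z)-H(\tau_yU).
\]
So $\widetilde H$ is the entropy of an equivalent score. When $P$ is replaced by $\tau_bP$, both integrals in \eqref{eq:tilde} increase by $\int c_{\tau_b}\,d(P*U)$. Thus $\widetilde H$ is translation invariant. The final assertion of the lemma is also immediate from \eqref{eq:tilde}. We now write $H$ for $\widetilde H$.

For a linear map $A$, the left side of \eqref{eq:cocycle} is invariant under translations of $P$. Hence $c_A$ is almost everywhere a constant $c(A)$, and $c(AB)=\chi(A)c(B)+c(A)$.

If $\gamma=0$, then $c(\cdot)$ is a continuous homomorphism into $\Rbb$, so $c(A)=c\log|\det A|$. If $\gamma\ne0$, take $B=2I$. Since $AB=BA$ and $\chi(B)\ne1$, we get $c(A)=c_0\{1-\chi(A)\}$ for a constant $c_0$. Subtracting $c_0$ from the score removes this term. This proves the first identity in \eqref{eq:normal}, and polarization gives the second.
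\end{proof}

\subsection{Proof of Theorem~\ref{thm:char}}\label{app:char}

We normalize $S$ as in Lemma~\ref{lem:normal}. By propriety and translation invariance,
\begin{equation}\label{eq:jensen}
 H(P*Q)=\int S(\tau_zQ,P*Q)\,dP(z)\ge\int H(\tau_zQ)\,dP(z)=H(Q).
\end{equation}
We use the following standard fact \cite[Theorem 6.5.1]{LR}. Suppose that a Lie group acts measurably on a $\sigma$-finite measure space, and that a measurable function $F$ satisfies $F\circ g=F$ almost everywhere for each $g$. Then $F$ agrees almost everywhere with an invariant measurable function.

\medskip\noindent\emph{Step 1: $m\ge d+1$.}
If $m\le d$, the maps with $|g|=1$ act transitively on affinely independent $m$-tuples. By \eqref{eq:normal}, $h$ is almost everywhere constant, so $S$ is trivial. This is a contradiction.

\medskip\noindent\emph{Step 2: $\gamma\ge0$.}
Suppose that $\alpha=-\gamma>0$. By \eqref{eq:jensen},
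\[
 H(P*U_\varepsilon)\ge H(U_\varepsilon)=\varepsilon^{d\alpha}H(U).
\]
Letting $\varepsilon\to0$ gives $H\ge0$.

If $P$ is supported in the unit ball, then $P*U$ is supported in the ball of radius two, and its density is at most the maximum of the density of $U$. Hence $H(P)\le H(P*U)\le C_1$, with $C_1$ independent of $P$. By \eqref{eq:normal}, $0\le H(P)\le C_2\vol(E)^\alpha$ whenever $P$ is supported in an ellipsoid $E$. Formula \eqref{eq:polar} then gives
\begin{equation}\label{eq:ell}
 |h[P_1,\dots,P_m]|\le C_3\vol(E)^\alpha\quad\text{if all $P_i\in\Pc$ are supported in $E$}.
\end{equation}

Fix $P\in\Pc$, and let $0<\varepsilon<1$. Write $P$ as a finite mixture of distributions $P_j\in\Pc$, each supported in a ball of radius $\varepsilon$. The supports of $P_j$ and $U_\varepsilon$ lie together in an ellipsoid with one bounded axis and $d-1$ axes of order $\varepsilon$. Its volume is at most $C_4\varepsilon^{d-1}$, where $C_4$ depends only on $P$. By propriety, \eqref{eq:Sh}, the inequality $H(U_\varepsilon)\ge0$ and \eqref{eq:ell},
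\[
 0\le H(P)\le S(P,U_\varepsilon)\le m\,h[P,U_\varepsilon^{m-1}]\le mC_3(C_4\varepsilon^{d-1})^\alpha .
\]
Since $d\ge2$, the right side tends to zero. Thus $H\equiv0$ and $S$ is trivial, a contradiction.

\medskip\noindent\emph{Step 3: the normal form.}
By \eqref{eq:Delta} and \eqref{eq:normal}, the function $h\Delta^\gamma$ for $\gamma>0$, or $h-c\log\Delta$ for $\gamma=0$, is almost invariant under the affine group. It therefore agrees almost everywhere with a function $f(\Pi)$.

Let $\gamma=0$, and let $Q^{(\varepsilon)}$ be the image of $Q$ under $x\mapsto\varepsilon x$. By \eqref{eq:jensen},
\[
 H(P*Q^{(\varepsilon)})\ge H(Q)+cd\log\varepsilon ,
\]
and the left side tends to $H(P)$ as $\varepsilon\to0$. This excludes $c<0$. If $c=0$, then $H(P)\ge H(Q)$ for all $P,Q$, so $S$ is trivial. Hence $c>0$, and part 2 is proved.

\medskip\noindent\emph{Step 4: $\gamma<m-d$.}
We may assume $\gamma>0$. Let $X_1,\dots,X_m$ be independent standard normal vectors. In the normal family, $\Pi$ is ancillary and $(\bar X,W)$ is complete and sufficient. By Basu's theorem and the independence of $\bar X$ and $W$, the three statistics are independent. The event $\{|\bar X|\le1,\ \tr W\le1\}$ is bounded in $(\Rbb^d)^m$, so local integrability of $h$ gives
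\[
 \E|f(\Pi)|\cdot\Pr(|\bar X|\le1)\cdot\E\bigl[(\det W)^{-\gamma/2};\ \tr W\le1\bigr]<\infty .
\]
The first factor is positive, since $S$ is nontrivial. By Bartlett's decomposition \cite[Chap.~3]{Mui}, $W=TT^\top$, where $T$ is triangular with independent entries and $T_{dd}^2\sim\chi^2_{m-d}$. We have $\det W=\prod_iT_{ii}^2$ and $\tr W=|T|^2$. The last factor can thus be finite only if $\gamma<m-d$. This completes part 1.

\medskip\noindent\emph{Step 5: parts 3 and 4.}
For $m=d+1$, the hat matrix is the identity, so $f(\Pi)$ is constant. Up to equivalence, $S$ is a multiple of $S_{d+1,\gamma}$. The multiple is positive, because both scores are proper and nontrivial.

For any $m$, choose $Q$ with $H(Q)\ne0$. Then $H(Q^{(\varepsilon)})$ equals $\varepsilon^{-d\gamma}H(Q)$ if $\gamma>0$, and $H(Q)+cd\log\varepsilon$ if $\gamma=0$. In both cases it is unbounded as $\varepsilon\to0$. By the last assertion of Lemma~\ref{lem:normal}, $k$ is not locally bounded. \qed

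\section{Transformations other than affine ones}\label{app:proj}

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
We first prove the converse. A projective map satisfies $\widehat{\varphi(x)}=B\hat x/(a^\top x+a_0)$ for an invertible matrix $B$. For $m=d+1$,
\[
 \log\Delta\circ\varphi=\log\Delta+\log|\det B|-\sum_i\log|a^\top x_i+a_0| .
\]
The added terms do not affect the divergence.

For the direct statement, let $h$ satisfy \eqref{eq:normal}. In this proof, derivatives of $h$ are Schwartz distributions, and $\nabla_i$ is the gradient in the $i$-th point. Call a symmetric distribution on a power of a ball, or of $\Rbb^d$, \emph{additive} if it has the form $\sum_ib(x_i)$. This is equivalent to being annihilated by $\nabla_1\nabla_2$, so additivity is preserved under limits. The function $h$ is not additive, because $S$ is nontrivial.

For a smooth vector field $v$ on $\Rbb^d$, put $L_v=\sum_iv(x_i)\cdot\nabla_i$, and let
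\[
 \mathfrak g=\{v:\ L_vh\text{ is additive}\}.
\]
This linear space is closed in the $C^\infty$ topology. It is a Lie algebra, since each $L_v$ preserves additivity and $L_{[v,v']}=[L_v,L_{v'}]$. By \eqref{eq:normal}, it is stable under affine changes of coordinates and contains the constant fields. For a linear field $v(x)=Bx$, the distribution $L_vh+\gamma(\tr B)h$ is constant. Thus, if $\gamma>0$, a linear field in $\mathfrak g$ has trace zero.

\medskip\noindent\emph{Step 1: the quadratic part of $\varphi$ belongs to $\mathfrak g$.}
Fix a point of $\Omega$. After composing with affine maps and changing $\kappa$, we may assume that this point is $0$, that $\varphi(0)=0$ and that $\varphi'(0)=I$. Each $\varphi_t(x)=\varphi(tx)/t$ satisfies \eqref{eq:phi} on $\Omega/t$ with the same $\kappa$. The argument for \eqref{eq:cocycle}, followed by polarization, shows that $h\circ\varphi_t-\kappa h$ is additive on the $m$-th power of any ball in $\Omega/t$. Letting $t\to0$ shows that $(1-\kappa)h$ is additive, so $\kappa=1$.

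On compact sets, $(\varphi_t-\mathrm{id})/t$ converges in $C^1$ to the quadratic field $v(x)=\frac12\varphi''(0)[x,x]$. Changing variables against a test function shows that $(h\circ\varphi_t-h)/t\to L_vh$. Hence $v\in\mathfrak g$.

\medskip\noindent\emph{Step 2: $v(x)=\ell(x)x$ for a linear form $\ell$.}
Under $GL(d)$, the homogeneous quadratic fields split into two inequivalent irreducible subspaces: the fields $\ell(x)x$ and the divergence-free fields. Suppose that $v$ is not of the first type. Then $\mathfrak g$ contains every divergence-free quadratic field. In coordinates $u_1,\dots,u_d$,
\[
 [\,u_1^2\partial_1-2u_1u_2\partial_2,\ u_1^n\partial_2\,]=(n+2)\,u_1^{n+1}\partial_2 .
\]
Starting from $\partial_2$, we obtain $u_1^n\partial_2\in\mathfrak g$ for all $n$. By closedness and linear changes of coordinates, $\mathfrak g$ contains every field $v'(x)=\psi(a^\top x)e$ with $\psi$ smooth and $a^\top e=0$.

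Let $\mathcal C$ be the set of $m$-tuples of distinct points, and fix $(x_1,\dots,x_m)\in\mathcal C$. Choose $a$ so that the numbers $a^\top x_i$ are distinct. Let $\psi$ equal one near $a^\top x_1$ and zero near the other values. Write $L_{v'}h=\sum_ib(x_i)$. The left side vanishes near $(x_2,\dots,x_2)$, so $b=0$ near $x_2$. Near $(x_1,\dots,x_m)$, we have $L_{v'}h=e\cdot\nabla_1h$. Therefore $\nabla_2(e\cdot\nabla_1h)=0$ there. The allowed vectors $a$ form a dense open set and $d\ge2$, so the allowed vectors $e$ span $\Rbb^d$. By symmetry, $\nabla_j\nabla_1h=0$ on $\mathcal C$ for every $j\ne1$.

For a closed ball $B_0$, the set of $(m-1)$-tuples of distinct points outside $B_0$ is connected, since $d\ge2$. On the product of the interior of $B_0$ with this set, $\nabla_1h$ thus depends on $x_1$ alone. The resulting distributions agree on overlapping balls. Hence $\nabla_1h=\beta(x_1)$ on $\mathcal C$ for a vector-valued distribution $\beta$ on $\Rbb^d$. Invariance of $h$ under translations makes $\beta$ constant, and invariance under $x\mapsto-x$ makes it zero. By symmetry, $h$ has zero gradient on $\mathcal C$. This set is connected and has full measure, so $h$ is almost everywhere constant. This is a contradiction.

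\medskip\noindent\emph{Step 3: conclusion.}
By Step 2, $\varphi''(x)[e,e]$ is parallel to $\varphi'(x)e$ for all $x\in\Omega$ and all $e$. So $\varphi$ maps line segments to line segments. By the local fundamental theorem of projective geometry \cite{Shi}, a continuous injection with this property on a connected open subset of $\Rbb^d$, $d\ge2$, is projective.

Finally, let $\gamma>0$. The bracket of a constant field $e$ with $\ell(x)x$ is the linear field $\ell(e)x+\ell(x)e$. It belongs to $\mathfrak g$, and its trace is $(d+1)\ell(e)$. Hence $\ell=0$. Thus $\varphi''=0$ at every point, and $\varphi$ is affine.
\end{proof}

\section{Consistency and robustness}\label{app:appl}

\begin{lemma}\label{lem:weak}
Let $m\ge d+3$, and let each $(P+Q_n)/2$ be admissible. Put $\mu_n=P-c_nQ_n$, where $(c_n)$ is positive and bounded, and $c_n=1$ if $\gamma=0$. If $\int\Ec_z(\mu_n)\,dP^{\otimes(m-2)}(z)\to0$, then $\int f\,d\mu_n\to0$ for every continuous $f$ with compact support.
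\end{lemma}

\begin{proof}
Use the functions \eqref{eq:xi}, and integrate \eqref{eq:lower} over $z$. Every subsequence has a further subsequence along which $N_t\to0$ for almost every pair $(z,t)$. Fix one such pair with $M$ invertible. Let $\nu^{(n)}$ be the image of $w^{-\gamma}e^{-ta}\mu_n$ under $\xi$. These measures have bounded total variation and are carried by the compact closure $X$ of $\xi(\Rbb^d)$. Any weak limit point $\nu$ satisfies $\iint e^{-t|u-v|^2}d\nu\,d\nu=0$, so it is zero. Thus $\nu^{(n)}\to0$ weakly on $X$.

The map $\xi$ is continuous and injective, $|\xi|<1$, and $|\xi(x)|\to1$ as $|x|\to\infty$. Therefore $(fw^\gamma e^{ta})\circ\xi^{-1}$, extended by zero, is continuous on $X$. Its integral against $\nu^{(n)}$ is $\int f\,d\mu_n$, which tends to zero along the subsequence. The original subsequence was arbitrary, so the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cons}]
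The term $j=0$ in \eqref{eq:decomp} tends to zero. Lemma~\ref{lem:weak} gives vague convergence of $Q_n$ to $P$. Since $P$ is a probability measure, the convergence is weak.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rob}]
Take $c=V(P,Q)/V(Q,Q)$ in \eqref{eq:ident}. The left side becomes
\begin{equation}\label{eq:gap}
 \frac1\gamma\Bigl\{V(P,P)-\frac{V(P,Q)^m}{V(Q,Q)^{m-1}}\Bigr\}.
\end{equation}
For $\gamma>0$, Lemma~\ref{lem:pos} does not require mass zero. So \eqref{eq:gap} is nonnegative, and it vanishes only if $P=cQ$. Comparing total masses gives $P=Q$. This proves part 1.

For part 2, let $\Lambda$ be the standard multivariate Cauchy distribution. We have $\sup_{Q\in\mathcal M}V(\delta_y,Q)\le C'V(\delta_y,\Lambda)$ for a constant $C'$. Moreover,
\[
 \Delta(y,x_1,\dots,x_{m-1})^2=\Delta(x_1,\dots,x_{m-1})^2\,(1+\hat y^\top G^{-1}\hat y),
\]
where $G$ is formed from $x_1,\dots,x_{m-1}$. Since $\gamma<m-1-d$, the function $\Delta(x_1,\dots,x_{m-1})^{-\gamma}$ is $\Lambda^{\otimes(m-1)}$-integrable by Theorem~\ref{thm:det}. Thus $V(\delta_y,\Lambda)$ is bounded, and by dominated convergence it tends to zero as $|y|\to\infty$. Consequently $\sup_{Q\in\mathcal M}V(O_n,Q)\to0$.

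The set $\mathcal M$ is tight and $\Delta$ is locally bounded, so $V(Q,Q)$ is bounded away from zero on $\mathcal M$. The criterion therefore converges, uniformly on $\mathcal M$, to $(1-\varepsilon)V(P,Q)/V(Q,Q)^{(m-1)/m}$. By part 1, this limit is maximized at $Q=P$. It follows that \eqref{eq:gap} tends to zero along $Q=Q_n$.

The numbers $c_n=V(P,Q_n)/V(Q_n,Q_n)$ are bounded. The term $j=0$ in \eqref{eq:ident} and Lemma~\ref{lem:weak} show that $c_nQ_n\to P$ vaguely. By tightness, $c_n\to1$ and $Q_n\to P$ weakly.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALOV} N.~Anari, K.~Liu, S.~Oveis Gharan, and C.~Vinzant. Log-concave polynomials II: High-dimensional walks and an FPRAS for counting bases of a matroid. \emph{Annals of Mathematics}, 199:259--299, 2024.

\bibitem{B1} D.~Bilyk, D.~Ferizovi\'c, A.~Glazyrin, R.~W. Matzke, J.~Park, and O.~Vlasiuk. Potential theory with multivariate kernels. \emph{Mathematische Zeitschrift}, 301:2907--2935, 2022.

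\bibitem{B2} D.~Bilyk, D.~Ferizovi\'c, A.~Glazyrin, R.~W. Matzke, J.~Park, and O.~Vlasiuk. Optimal measures for multivariate geometric potentials. arXiv:2303.14258, 2023.

\bibitem{BW} D.~Bolin and J.~Wallin. Local scale invariance and robustness of proper scoring rules. \emph{Statistical Science}, 38:140--159, 2023.

\bibitem{CHS} X.~Chen, D.~P. Hardin, and E.~B. Saff. On the search for tight frames of low coherence. \emph{Journal of Fourier Analysis and Applications}, 27, 2021.

\bibitem{DS} A.~P. Dawid and P.~Sebastiani. Coherent dispersion criteria for optimal experimental design. \emph{Annals of Statistics}, 27:65--81, 1999.

\bibitem{Ferro} C.~A.~T. Ferro. Fair scores for ensemble forecasts. \emph{Quarterly Journal of the Royal Meteorological Society}, 140:1917--1923, 2014.

\bibitem{FE} H.~Fujisawa and S.~Eguchi. Robust parameter estimation with a small bias against heavy contamination. \emph{Journal of Multivariate Analysis}, 99:2053--2081, 2008.

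\bibitem{GR} T.~Gneiting and A.~E. Raftery. Strictly proper scoring rules, prediction, and estimation. \emph{Journal of the American Statistical Association}, 102:359--378, 2007.

\bibitem{Hino} H.~Hino. Projective maximum entropy: Universality and acceptance-region calibration. arXiv:2607.16547, 2026.

\bibitem{KF} T.~Kanamori and H.~Fujisawa. Affine invariant divergences associated with composite scores and its applications. arXiv:1305.2473, 2013.

\bibitem{KFW} D.~Kimpara, R.~Frongillo, and B.~Waggoner. Proper losses for discrete generative models. In \emph{International Conference on Machine Learning}, 2023.

\bibitem{Kob} M.~Kobayashi. Relationship between H\"older divergence and functional density power divergence: Intersection and generalization. arXiv:2504.17008, 2025.

\bibitem{KTG} L.~Kunkel, M.~Trabs, and T.~Gneiting. Minimax theory for distributional regression under a general class of multivariate scoring rules. arXiv:2612.00385, 2026.

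\bibitem{LLH} S.~Lang, M.~Leutbecher, and S.~Hatfield. On the sensitivity of machine-learned probabilistic weather forecast models to scale-aware scoring rules. arXiv:2607.19161, 2026.

\bibitem{LR} E.~L. Lehmann and J.~P. Romano. \emph{Testing Statistical Hypotheses}. Springer, third edition, 2005.

\bibitem{LB} M.~Leutbecher and S.~Baran. Ensemble size dependence of the logarithmic score for forecasts issued as multivariate normal distributions. arXiv:2405.13400, 2024.

\bibitem{Mui} R.~J. Muirhead. \emph{Aspects of Multivariate Statistical Theory}. Wiley, 1982.

\bibitem{Oja} H.~Oja. Descriptive statistics for multivariate distributions. \emph{Statistics and Probability Letters}, 1:327--332, 1983.

\bibitem{PWZ16} L.~Pronzato, H.~P. Wynn, and A.~Zhigljavsky. Extremal measures maximizing functionals based on simplicial volumes. \emph{Statistical Papers}, 57:1059--1075, 2016.

\bibitem{PWZ17} L.~Pronzato, H.~P. Wynn, and A.~Zhigljavsky. Extended generalised variances, with applications. \emph{Bernoulli}, 23:2617--2642, 2017.

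\bibitem{PWZ19} L.~Pronzato, H.~P. Wynn, and A.~Zhigljavsky. Bregman divergences based on optimal design criteria and simplicial measures of dispersion. arXiv:1809.01455, 2018.

\bibitem{Sch} I.~J. Schoenberg. Metric spaces and completely monotone functions. \emph{Annals of Mathematics}, 39:811--841, 1938.

\bibitem{Shi} B.~Shiffman. Synthetic projective geometry and Poincar\'e's theorem on automorphisms of the ball. \emph{L'Enseignement Math\'ematique}, 41:201--215, 1995.

\bibitem{WZ} K.~Waghmare and J.~Ziegel. Proper scoring rules for estimation and forecast evaluation. arXiv:2504.01781, 2025.

\end{thebibliography}

\end{document}
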